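\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\let\pa=\partial
\let\al=\alpha
\let\la=\lambda
\def\R{\mathbb R}
\def\i{\mathrm i}
\def\e{\mathbf e_1}
\def\cR{\mathcal R}
\def\cP{\mathcal P_0}
\def\cQ{\mathcal Q_0}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cD{\mathcal D}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp stability of shear flows of Prandtl type]
{Sharp threshold and resonant periods for shear flows of Prandtl type in the steady Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

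\begin{abstract}
We prove that the shear flow $(U(y/\sqrt\nu),0)$ is stable for the steady Navier-Stokes equations under forces of size $\nu^{1/2}$ in $L^2$, and that this size is optimal. The result holds exactly for the periods outside finitely many arithmetic progressions determined by $U$. Concave profiles have no exceptional period, so they need no spectral assumption. Some monotone profiles do have exceptional periods.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and main results}
In this paper, we consider a steady viscous flow in $\Omega_\theta=(\R/2\pi\theta\mathbb Z)\times\R_+$, governed by
\begin{equation}\label{eq:NS}
v^\nu\cdot\nabla v^\nu-\nu\Delta v^\nu+\nabla q^\nu=g^\nu,\qquad \nabla\cdot v^\nu=0,\qquad v^\nu|_{y=0}=0 .
\end{equation}
Let $U^\nu(y)=U(y/\sqrt\nu)$ and $\e=(1,0)$. The shear flow $U^\nu\e$ solves \eqref{eq:NS} with the force $-\nu\pa_y^2U^\nu\e$. Throughout, the profile $U\in C^2([0,\infty))$ satisfies
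\begin{equation}\label{ass:U}
\begin{gathered}
U(0)=0,\qquad U'(0)>0,\qquad U>0\ \text{ on }(0,\infty),\qquad \lim_{Y\to\infty}U(Y)=1,\\
|U'(Y)|+|U''(Y)|\le C(1+Y)^{-3}.
\end{gathered}
\end{equation}
In particular, $U\ge C^{-1}\min(1,Y)$ and $|1-U|\le C(1+Y)^{-2}$. If a force $f^\nu$ is added, then $u^\nu=v^\nu-U^\nu\e$ solves
\begin{equation}\label{eq:pert}
\left\{\begin{aligned}
&U^\nu\pa_xu^\nu+u^\nu_2\pa_yU^\nu\e-\nu\Delta u^\nu+\nabla p^\nu=f^\nu-u^\nu\cdot\nabla u^\nu,\\
&\nabla\cdot u^\nu=0,\qquad u^\nu|_{y=0}=0 .
\end{aligned}\right.
\end{equation}
We write $u=\sum_n u_n(y)e^{\i nx/\theta}$, $\cP u=u_0=(u_{0,1},0)$ and $\cQ=I-\cP$. The symbol $\|\cdot\|$ stands for the $L^2$ norm. On $\Omega_\theta$ it is averaged in $x$, so that $\|u\|^2=\sum_n\|u_n\|^2$. We always take $f^\nu=\cQ f^\nu$.

G\'erard-Varet and Maekawa \cite{GM} proved that, if $\theta$ and $\nu$ are small and $\|f^\nu\|\le\eta\nu^{3/4}|\log\nu|^{-1}$, then \eqref{eq:pert} has a solution with
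\begin{equation}\label{est:old}
\begin{aligned}
\|u^\nu_{0,1}\|_{L^\infty}&+\nu^{\frac14}\|\pa_yu^\nu_{0,1}\|+\sum_{n\ne0}\|u^\nu_n\|_{L^\infty}\\
&+\nu^{-\frac14}\|\cQ u^\nu\|+\nu^{\frac14}\|\nabla\cQ u^\nu\|\le C\nu^{-\frac14}|\log\nu|^{\frac12}\|f^\nu\| .
\end{aligned}
\end{equation}
They asked whether the restriction on $\theta$ is only technical. Chen, Wu and Zhang \cite{CWZ} stated the same result, for forces of the same size, under the spectral condition $\theta\in\Sigma(U,\nu)$. This condition means that the linearization of \eqref{eq:pert} is uniquely solvable on the non-zero modes. They asked which structure of $U$ guarantees it.

Our aim is to answer both questions and to find the optimal size of the force. The answers are expressed through an ordinary differential equation which does not contain $\nu$.

\begin{definition}
A frequency $k>0$ is resonant if the linearized Prandtl equation
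\begin{equation}\label{eq:Pr}
\Phi'''=\i k(U\Phi'-U'\Phi),\qquad \Phi(0)=\Phi'(0)=0,
\end{equation}
has a non-zero solution with $\Phi'\in H^1(\R_+)$. The set of such $k$ is denoted by $\cR(U)$. We put
\[
d(\theta)=\inf\big\{|n/\theta-k|:\ n\ge1,\ k\in\cR(U)\big\}\in[0,+\infty],
\]
and we call $\theta$ resonant if $d(\theta)=0$.
\end{definition}

Below, $\|\cdot\|_X$ is the weighted $H^1$ norm defined in \eqref{def:X}. A solution of \eqref{eq:pert} means a distributional solution with $\cQ u^\nu\in X$, $\pa_yu^\nu_{0,1}\in L^2$ and $u_{0,1}^\nu(0)=0$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $d>0$. There are positive constants $\nu_0,\eta,\eta_1,C$, depending only on $U$ and $d$, with the following property. Let $0<\nu\le\nu_0$ and $d(\theta)\ge d$. Then $\theta\in\Sigma(U,\nu)$. If
\[
(1+\theta)\|f^\nu\|\le\eta\,\nu^{\frac12},
\]
then \eqref{eq:pert} has exactly one solution with $(1+\theta)\|\cQ u^\nu\|_X\le\eta_1\nu^{1/2}$, and
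\begin{align}
\|\cQ u^\nu\|+\nu^{\frac12}\|\nabla\cQ u^\nu\|+\nu^{\frac14}|\log\nu|^{-\frac12}\sum_{n\ne0}\|u^\nu_n\|_{L^\infty}&\le C(1+\theta)\|f^\nu\|,\label{est:main1}\\
\|u^\nu_{0,1}\|_{L^\infty}+\|\pa_yu^\nu_{0,1}\|&\le C\nu^{-1}(1+\theta)^2\|f^\nu\|^2.\label{est:main2}
\end{align}
\end{theorem}

The second theorem describes the resonant set.

\begin{theorem}\label{th:res}
\begin{enumerate}
\item The set $\cR(U)$ is finite. Thus the resonant values of $\theta$ form finitely many arithmetic progressions.
\item If $U''\le0$, then $\cR(U)=\emptyset$. Thus, for a concave profile, Theorem \ref{th:main} holds for all $\theta>0$, with constants depending only on $U$.
\item There are compact intervals $I\subset(0,1)$, $J\subset(0,\infty)$ and smooth nondecreasing profiles $U_\sigma$, $\sigma\in I$, which satisfy \eqref{ass:U}, equal $1$ on $[2,\infty)$, depend smoothly on $\sigma$, and have the following properties.
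\begin{enumerate}
\item $\cR(U_\sigma)\neq\emptyset$ for some $\sigma\in I$, and every $\theta>0$ is resonant for some dilate $U_\sigma(\cdot/L)$ of this profile.
\item For every small $\nu$ there is $(\sigma,\theta)\in I\times J$ with $\theta\notin\Sigma(U_\sigma,\nu)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Neither the smallness condition nor the non-resonance condition of Theorem \ref{th:main} can be relaxed.

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item Let $\theta\ge\theta_1>0$, $0<\nu\le\min(1,\theta_1^2)$ and $A\in\R$. There is a compactly supported force $f^\nu=\cQ f^\nu$ with
\[
(1+\theta)\|f^\nu\|\le C(U,\theta_1)|A|^{\frac12}(1+|A|)\,\nu^{\frac12}
\]
for which \eqref{eq:pert} has a solution equal to $A\e$ for $y\ge2\theta$. If $d(\theta)\ge d$, $\nu\le\nu_0$ and $|A|\le A_0(U,d,\theta_1)$, this is the solution given by Theorem \ref{th:main}.
\item Let $\theta$ be resonant. For every small $\nu$ there are forces $f^\nu=\cQ f^\nu$ and non-zero solutions $u^\nu$ of \eqref{eq:pert}, with $\|\cQ u^\nu\|_X$ arbitrarily small, such that
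\[
\|f^\nu\|\le C(U,\theta)\,\nu^{\frac14}\|\cQ u^\nu\| .
\]
\end{enumerate}
\end{theorem}

If the profile converges exponentially, a weaker form of stability holds even at the resonant periods.

\begin{theorem}\label{th:all}
Assume in addition that $|U'(Y)|\le Ce^{-4\delta Y}$ for some $\delta>0$. For every $\theta>0$ there are an integer $N\ge0$ and positive constants $\nu_0,\eta,\eta_1,C$ such that the following holds for $0<\nu\le\nu_0$. We have $\theta\in\Sigma(U,\nu)$. If $\|f^\nu\|\le\eta\nu^{\frac12+N}$, then \eqref{eq:pert} has exactly one solution with $\|\cQ u^\nu\|_X\le\eta_1\nu^{\frac{1+N}2}$. It satisfies \eqref{est:main1} and \eqref{est:main2} with $\|f^\nu\|$ replaced by $\nu^{-N/2}\|f^\nu\|$.
\end{theorem}

\begin{remark}
Fix a non-resonant $\theta$. By Theorem \ref{th:main}, $\|u^\nu\|_{L^\infty}\to0$ whenever $\|f^\nu\|=o(\nu^{1/2})$. By Theorem \ref{th:sharp}(1), this fails for some forces of size $O(\nu^{1/2})$. For $\|f^\nu\|\le\nu^{3/4}$ our estimates imply \eqref{est:old}. By Theorem \ref{th:res}(1), all small $\theta$ satisfy $d(\theta)\ge1$, so the threshold is improved in the range of \cite{GM} as well. The Blasius profile, $1-e^{-Y}$ and $\tanh Y$ are covered by Theorem \ref{th:res}(2).
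\end{remark}

\begin{remark}
The condition $\theta\in\Sigma(U,\nu)$ alone does not give \eqref{est:old} with a constant independent of $\nu$. Indeed, take the profile of Theorem \ref{th:res}(3a) and a resonant $\theta$. Then $\theta\in\Sigma(U,\nu)$ for all small $\nu$ by Theorem \ref{th:all}, while \eqref{est:old} fails by Theorem \ref{th:sharp}(2). So \cite[Theorem 1.1]{CWZ} needs a non-resonance hypothesis. The reason is that the limit problem $\al=0$ in \cite[Section 4.2]{CWZ}, which is taken there to have only the zero solution, reduces to \eqref{eq:Pr}. We use no estimate from that paper.
\end{remark}

\begin{remark}
We do not determine the best $N$ in Theorem \ref{th:all}. We also do not know whether that theorem holds at resonant periods for profiles with algebraic tails.
\end{remark}

\subsection{Some known results}
For unsteady flows with the no-slip condition, the Prandtl expansion holds for analytic data \cite{SC}, and for Gevrey perturbations of monotone concave shear flows \cite{GMM}. The viscous instability constructed in \cite{GGN} is an obstruction in Sobolev spaces, even for concave profiles.

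Steady flows behave better. With inflow and outflow conditions, the expansion was justified over a moving plate by Guo and Nguyen \cite{GN}, and over a short fixed plate by Guo and Iyer \cite{GI}. Iyer and Masmoudi \cite{IM} obtained a result global in $x$ near the Blasius flow. Gao and Zhang \cite{GZ} treated plates of any finite length under a concavity assumption. Their layer solves the Prandtl equation and $x$ acts as an evolution variable, so periodic resonance does not arise there.

The periodic problem for a forced shear layer was introduced in \cite{GM}. That paper and \cite{CWZ} are the closest to ours. Related results were obtained for the MHD equations \cite{LYZ1} and, for small periods, for subsonic compressible flows \cite{LYZ2}. For periodic flows driven by the boundary, see \cite{FGLT,CWW}.

\subsection{Sketch of the proof}
By complex conjugation it is enough to study the modes $n\ge1$. With $k=n/\theta$, the linearized system reads
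\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
&\i kU^\nu u+u_2\pa_yU^\nu\e-\nu(\pa_y^2-k^2)u+(\i kp,\pa_yp)=f,\\
&\i ku_1+\pa_yu_2=0,\qquad u|_{y=0}=0 .
\end{aligned}\right.
\end{equation}

For bounded $k$, we regard \eqref{eq:lin} as a compact perturbation of the Oseen system. A compactness argument, an idea used for this problem in \cite{CWZ}, reduces the uniform estimate to the absence of solutions of \eqref{eq:Pr}. See section 3.

Equation \eqref{eq:Pr} is studied in section 2. For concave $U$ we do not use an energy estimate. We start from the wall and show that $|\Phi'|/Y$ is nondecreasing, by a chain of differential inequalities for quadratic expressions in $\Phi,\Phi',\Phi''$. The resonant profile is a smoothing of a step function, for which the Evans function is explicit.

For large $k$ we start from the linear estimates of \cite{GM}, which are recalled in Appendix B. To reach the threshold $\nu^{1/2}$ we add three bounds:
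\[
k^{\frac16}\|u_2\|_{L^\infty}+\nu^{\frac14}k^{\frac76}\|\sqrt{U^\nu}u\|+k\|\min(1,\sqrt y)u\|\le C\|f\| .
\]
The first two control $u\cdot\nabla u$ without logarithmic loss. The third comes from a weighted form of the multiplier $\pa_xu$, which is familiar from \cite{GN,GM}. As in \cite{GM}, the mean flow is recovered from the Reynolds stress. At the threshold it is of order one, but it vanishes like $\sqrt y$ at the wall, and this matches the weight in the third bound. See section 4.

\section{Linearized Prandtl equation}

\subsection{Discreteness of the resonant set}

\begin{lemma}\label{lem:discrete}
The set $\cR(U)$ has no accumulation point in $[0,\infty)$. If $\Phi$ solves \eqref{eq:Pr} and $\Phi'\in H^1$, then $\Phi$ is bounded.
\end{lemma}

\begin{proof}
For $\Re k>0$ let $R_k=(\i k-\pa_Y^2)^{-1}$ with the Dirichlet condition. For $g\in H^1_0(\R_+)$ let $B_0g=(1-U)g+U'\int_0^Yg$. Then \eqref{eq:Pr} says that $g=\Phi'$ solves $g=\i kR_kB_0g$.

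We have $|B_0g|\le C(1+Y)^{-2}\|g\|_{L^\infty}$. By the Arzel\`a-Ascoli theorem and dominated convergence, $B_0:H^1_0\to L^2$ is compact. So $\i kR_kB_0$ is a holomorphic family of compact operators on $H^1_0$.

For real $k>0$, the energy identity gives $k\|R_kg\|+k^{1/2}\|\pa_YR_kg\|\le2\|g\|$. Hence
\[
\|\i kR_kB_0g\|_{L^\infty}\le Ck^{\frac14}\|g\|_{L^\infty},
\]
and small $k$ are not resonant. The analytic Fredholm theorem \cite[Theorem VI.14]{RS} now gives the first assertion.

The kernel of $R_k$ is bounded by $Ce^{-\sqrt{k/2}\,|Y-Z|}$, and $B_0g\in L^1$. Thus $\Phi'\in L^1$, which gives the second assertion.
\end{proof}

\subsection{Concave profiles}

\begin{proposition}\label{prop:concave}
Assume that $U''\le0$ and $k>0$. The solution of \eqref{eq:Pr} with $\Phi''(0)=1$ satisfies $|\Phi'(Y)|\ge Y$ for all $Y\geq0$. In particular, $\cR(U)=\emptyset$.
\end{proposition}

\begin{proof}
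Let $V=kU$. Since $V$ is concave and positive, we have, for $0\le s\le Y$,
\begin{equation}\label{eq:conc}
V'\ge0,\qquad \tau:=\frac{YV'}{V}\in[0,1],\qquad V(s)\le V(Y)-V'(Y)(Y-s).
\end{equation}
Write $(a,b,c)=(\Phi,\Phi',\Phi'')$, so that $a'=b$, $b'=c$ and $c'=\i(Vb-V'a)$. Define
\begin{gather*}
J_1=\Im(\bar bc),\qquad J_2=\Im(\bar ac),\qquad J_3=\Im(\bar ab),\qquad \Gamma=2VJ_1-3V'J_2,\\
P=Y\Re(\bar bc)-|b|^2=\frac{Y^3}2\Big(\frac{|b|^2}{Y^2}\Big)'.
\end{gather*}
Differentiation gives
\begin{gather}
J_1'=V|b|^2-V'\Re(\bar ab),\qquad J_2'=J_1+V\Re(\bar ab)-V'|a|^2,\qquad J_3'=J_2,\label{eq:J}\\
(\Re(\bar bc))'=|c|^2-V'J_3,\qquad (|c|^2)'=2VJ_1-2V'J_2=\tfrac23(\Gamma+VJ_1).\label{eq:c}
\end{gather}
It follows that
\begin{gather}
\Gamma'=2V^2|b|^2-5VV'\Re(\bar ab)+3V'^2|a|^2-V'J_1-3V''J_2,\label{eq:Gamma}\\
P'=Y|c|^2-\Re(\bar bc)-YV'J_3,\qquad P''=Y(\Gamma-V''J_3).\label{eq:P}
\end{gather}
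We will show that $P>0$ on $(0,\infty)$. This proves the proposition, because $|b|/Y\to1$ as $Y\to0$. We use twice the following fact:
\begin{equation}\label{eq:fact}
\text{if $g\in C^1$, $g(0)=0$, and $g'\ge0$ wherever $g<0$, then $g\ge0$.}
\end{equation}

\noindent\textbf{Step 1. Behaviour at the wall.}
Let $\gamma=V'(0)>0$. As $Y\to0$ we have $b=Y+O(Y^4)$ and $a=Y^2/2+O(Y^5)$. By \eqref{eq:J},
\[
J_1=\frac\gamma8Y^4+O(Y^5),\qquad J_2=\frac{3\gamma}{40}Y^5+O(Y^6),\qquad J_3=O(Y^6).
\]
Hence $P''=\gamma^2Y^6/40+O(Y^7)$. Since $P(0)=P'(0)=0$, we get $P>0$ for small $Y>0$.

Suppose that $P$ has a first positive zero $Y_*$. From now on we work on $(0,Y_*]$, where $|b|/Y$ is nondecreasing.

\smallskip
\noindent\textbf{Step 2. Bounds for $J_1$.}
We have $|a|\le\int_0^Y|b|\le Y|b|/2$. By \eqref{eq:conc},
\[
\xi:=\frac{V'|a|}{V|b|}\le\frac12 .
\]
So $J_1'\ge(1-\xi)V|b|^2\ge0$, and $J_1\ge0$. On the other hand,
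\[
\int_0^YV'\Re(\bar ab)=\frac12V'|a|^2-\frac12\int_0^YV''|a|^2\ge0 .
\]
Together with \eqref{eq:conc}, this gives
\[
J_1\le\int_0^YV|b|^2\le\frac{|b(Y)|^2}{Y^2}\int_0^Y\big(V(Y)-V'(Y)(Y-s)\big)s^2\,ds=YV|b|^2\Big(\frac13-\frac\tau{12}\Big).
\]
Therefore
\begin{equation}\label{eq:J1}
0\le V'J_1\le\Big(\frac\tau3-\frac{\tau^2}{12}\Big)V^2|b|^2\le\frac14V^2|b|^2 .
\end{equation}

\noindent\textbf{Step 3. The sign of $\Gamma$.}
For $0\le\xi\le\frac12$ we have $2-5\xi+3\xi^2=(1-\xi)(2-3\xi)\ge\frac14$. So \eqref{eq:Gamma} and \eqref{eq:J1} yield $\Gamma'\ge-3V''J_2$. Where $\Gamma<0$ we must have $J_2>0$, and then $\Gamma'\ge0$. By \eqref{eq:fact}, $\Gamma\ge0$.

Now \eqref{eq:c} shows that $|c|$ is nondecreasing. Hence $|b|\le Y|c|$.

\smallskip
\noindent\textbf{Step 4. Contradiction.}
By \eqref{eq:P} and Step 3, $P'\ge-YV'J_3$. Where $P'<0$ we must have $J_3>0$, and then $P''=Y(\Gamma-V''J_3)\ge0$. By \eqref{eq:fact}, $P'\ge0$ on $[0,Y_*]$. With Step 1 this gives $P(Y_*)>0$, a contradiction.
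\end{proof}

\subsection{Construction of a resonant profile}
Let $W:\R_+\to[0,1]$ be measurable, with $W=1$ on $[2,\infty)$. For $k>0$ put $\la=e^{\i\pi/4}\sqrt k$ and solve
\begin{equation}\label{eq:sys}
a'=b,\qquad b'=r-\la^2Wa,\qquad r'=2\la^2Wb,\qquad (a,b,r)(0)=(0,0,1).
\end{equation}
The expression $e^{-\la(Y-1)}(r-\la^2a+\la b)$ is constant on any interval where $W=1$. We denote its value on $[2,\infty)$ by $\cD(W,k)$.

If $W$ is smooth and satisfies \eqref{ass:U}, then $a$ is the solution of \eqref{eq:Pr} for $U=W$ with $a''(0)=1$. In this case
\[
\cD(W,k)=e^{-\la}(a''+\la a')(2),
\]
so $k\in\cR(W)$ if and only if $\cD(W,k)=0$. No derivative of $W$ appears in \eqref{eq:sys}. By Gronwall's lemma, $\cD$ is Lipschitz in $W$ for the $L^1(0,2)$ norm, locally uniformly in $k$.

\begin{proposition}\label{prop:example}
There are a compact rectangle $Q=I\times I'\subset(0,1)\times(0,\infty)$ and profiles $U_\sigma$, $\sigma\in I$, which are smooth, nondecreasing, satisfy \eqref{ass:U} and equal $1$ on $[2,\infty)$, such that the map $(\sigma,k)\mapsto\cD(U_\sigma,k)$ does not vanish on $\pa Q$ and has winding number $\pm1$ along it.
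\end{proposition}

\begin{proof}
Let $W_\sigma=\sigma^2$ on $(0,1)$ and $W_\sigma=1$ on $[1,\infty)$. Write $z=\sigma\la=(1+\i)t$, where $t=\sigma\sqrt{k/2}$. Solving \eqref{eq:sys} on $(0,1)$, we find
\[
a(1)=\frac{\cosh z-1}{z^2},\qquad b(1)=\frac{\sinh z}z,\qquad r(1)=2\cosh z-1 .
\]
Hence
\[
\sigma^2\cD(W_\sigma,k)=\mathcal F(\sigma,t):=(2\sigma^2-1)\cosh z+\sigma\sinh z+1-\sigma^2 .
\]
At $t=\pi$ this function is real:
\[
\mathcal F(\sigma,\pi)=(1-2\sigma^2)\cosh\pi-\sigma\sinh\pi+1-\sigma^2 .
\]
It is positive at $\sigma=0$, negative at $\sigma=1$, and has a negative derivative in $\sigma$. Let $\sigma_*\in(0,1)$ be its zero. Then $1-2\sigma_*^2<\sigma_*\tanh\pi$, and so
\[
\pa_t\mathcal F(\sigma_*,\pi)=(1+\i)\big((1-2\sigma_*^2)\sinh\pi-\sigma_*\cosh\pi\big)
\]
is a non-zero real multiple of $1+\i$. Thus $\pa_\sigma\mathcal F$ and $\pa_t\mathcal F$ are independent over $\R$ at $(\sigma_*,\pi)$. Consequently, $\cD(W_\sigma,k)$ has winding number $\pm1$ along a small rectangle $Q$ centred at $(\sigma_*,2\pi^2/\sigma_*^2)$.

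Choose smooth nondecreasing functions $\zeta_0,\zeta_1$ with $\zeta_j(0)=0$, $\zeta_j'(0)>0$ and $\zeta_j=1$ on $[2,\infty)$, such that $\zeta_j$ is close to $\mathbf 1_{(j,\infty)}$ in $L^1(0,2)$. Set
\[
U_\sigma=\sigma^2\zeta_0+(1-\sigma^2)\zeta_1 .
\]
If the approximation is close enough, then $|\cD(U_\sigma,k)-\cD(W_\sigma,k)|<|\cD(W_\sigma,k)|$ on $\pa Q$. So the winding number is unchanged.
\end{proof}

\section{Orr-Sommerfeld equation with bounded frequency}

Set $\al=k\sqrt\nu$, and rescale \eqref{eq:lin} by
\begin{equation}\label{eq:scale}
h(Y)=\nu^{\frac14}u(\sqrt\nu Y),\qquad F(Y)=\nu^{\frac14}f(\sqrt\nu Y).
\end{equation}
This preserves the $L^2$ norms. We have $h=(\Phi',-\i\al\Phi)$ with $\Phi=\int_0^Yh_1$. With $D=\pa_Y^2-\al^2$, the system becomes
\begin{equation}\label{eq:Oseen}
(\i k-D)h+(\i\al\Pi,\pa_Y\Pi)=G,\qquad \i\al h_1+\pa_Yh_2=0,\qquad h(0)=0,
\end{equation}
where
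\begin{equation}\label{eq:B}
G=F+Bh,\qquad Bh=\i k(1-U)h+\i kU'\Phi\,\e .
\end{equation}
For $F=0$, eliminating $\Pi$ gives the Orr-Sommerfeld equation
\begin{equation}\label{eq:OS}
D^2\Phi=\i k(UD\Phi-U''\Phi),\qquad \Phi(0)=\Phi'(0)=0 .
\end{equation}
By \eqref{ass:U} and Hardy's inequality,
\begin{equation}\label{est:B}
|Bh(Y)|\le Ck(1+Y)^{-2}\|h\|_{L^\infty},\qquad \|Bh\|_{L^1}+\|Bh\|\le Ck\|h\| .
\end{equation}

\subsection{Estimates for the Oseen equation}

\begin{lemma}\label{lem:Oseen}
Let $k,\al>0$ and $G\in L^2$. Then \eqref{eq:Oseen} has a unique solution $h=SG\in H^2\cap H^1_0$, and
\begin{equation}\label{est:Oseen}
(k+\al^2)\|h\|+k^{\frac12}\|(\pa_Yh,\al h)\|+k^{\frac34}\|h\|_{L^\infty}\le C\|G\| .
\end{equation}
If moreover $G\in L^1$ and $4\al^2\le k$, then
\begin{equation}\label{est:L1}
\|h_2\|_{L^\infty}\le C\al k^{-1}\|G\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
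The system is equivalent to
\[
(\i k-D)D\Phi=G_1'-\i\al G_2,\qquad\Phi\in H^2_0 .
\]
The Lax-Milgram theorem gives a unique solution, and the equation shows that it lies in $H^3$. The identity $\i k\|h\|^2+\|(\pa_Yh,\al h)\|^2=\langle G,h\rangle$ gives \eqref{est:Oseen}.

Let $\la^2=\i k+\al^2$ with $\Re\la>0$. A fundamental solution of $(\i k-D)D$ on $\R$ is
\[
E(Y)=\frac1{2\i k}\Big(\frac{e^{-\la|Y|}}\la-\frac{e^{-\al|Y|}}\al\Big).
\]
Extend $G\in L^1\cap L^2$ by zero and put $\Phi_0=E'*G_1-\i\al E*G_2$. Then $\Phi-\Phi_0$ is a square integrable solution of the homogeneous equation on $\R_+$. The boundary conditions therefore give
\begin{equation}\label{eq:formula}
\Phi=\Phi_0-\frac{\la\Phi_0(0)+\Phi_0'(0)}{\la-\al}e^{-\al Y}+\frac{\al\Phi_0(0)+\Phi_0'(0)}{\la-\al}e^{-\la Y}.
\end{equation}
Since $|\la|\ge\al$, we have $|E'|+\al|E|\le2/k$ and $|E''|+\al|E'|\le2|\la|/k$. If $4\al^2\le k$, then $|\la-\al|\ge|\la|/2$. Hence $\|\Phi\|_{L^\infty}\le Ck^{-1}\|G\|_{L^1}$, which is \eqref{est:L1}.
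\end{proof}

Thus \eqref{eq:lin} is equivalent to
\begin{equation}\label{eq:G}
(I-BS)G=F,\qquad h=SG .
\end{equation}
The operator $BS$ is compact on $L^2$, by \eqref{est:B} and the argument used for $B_0$.

\subsection{Estimates away from resonance}

\begin{proposition}\label{prop:low}
Let $k_0,d>0$. There are $\nu_1,C>0$ such that, if $\nu\le\nu_1$, $0<k\le k_0$ and $\dist(k,\cR(U))\ge d$, then $I-BS$ is invertible on $L^2$ and $\|(I-BS)^{-1}\|\le C$.
\end{proposition}

\begin{proof}
By \eqref{est:B} and \eqref{est:Oseen}, $\|BSG\|\le Ck^{1/4}\|G\|$ for all $\al$. This settles the range $k\le k_1$ for some $k_1=k_1(U)>0$.

For $k_1\le k\le k_0$, the Fredholm alternative shows that it suffices to prove $\|G\|\le C\|(I-BS)G\|$. Suppose that no choice of $\nu_1$ and $C$ works. Then there are $\al_j\to0$, $k_j\to k\in[k_1,k_0]\setminus\cR(U)$ and $G^j$ such that
\[
\|G^j\|=1,\qquad F^j:=G^j-B_jh^j\to0\ \text{ in }L^2,\qquad h^j=S_jG^j .
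\]
By \eqref{est:Oseen}, $h^j$ is bounded in $H^1_0$. Along a subsequence it converges to some $h$, weakly in $H^1$ and locally uniformly. Since $h_2^j=-\i\al_j\int_0^Yh_1^j$, we have $h_2=0$.

Let $\Phi=\int_0^Yh_1$. Test \eqref{eq:Oseen} with $(\chi',-\i\al_j\chi)$, where $\chi\in C_c^\infty(\R_+)$, and let $j\to\infty$. We find that
\[
\i k(U\Phi'-U'\Phi)-\Phi'''
\]
is a constant. It belongs to $H^{-1}(\R_+)$, so the constant is zero. Thus $\Phi$ solves \eqref{eq:Pr} with $\Phi'\in H^1$. As $k\notin\cR(U)$, we get $\Phi=0$.

Hence $B_jh^j\to0$ pointwise. By \eqref{est:B} and dominated convergence, $B_jh^j\to0$ in $L^2$. This contradicts $\|G^j\|=1$.
\end{proof}

\subsection{Estimates at resonance}

\begin{lemma}\label{lem:quasi}
Let $k\in\cR(U)$. For every small $\al>0$ there is a non-zero solution $h\in H^2\cap H_0^1$ of \eqref{eq:Oseen}--\eqref{eq:B} with $\|F\|\le C\al^{1/2}\|h\|$, where $C$ does not depend on $\al$.
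\end{lemma}

\begin{proof}
Let $\Phi$ be a non-zero solution of \eqref{eq:Pr} with $\Phi'\in H^1$. It is bounded by Lemma \ref{lem:discrete}. Put $\Phi_\al=e^{-\al Y}\Phi$, $h=(\Phi_\al',-\i\al\Phi_\al)$ and $\Pi=0$. The corresponding force is
\[
F_1=\i k(U\Phi_\al'-U'\Phi_\al)-D\Phi_\al',\qquad F_2=-\i\al(\i kU-D)\Phi_\al .
\]
By \eqref{eq:Pr}, we have $|F|\le C\al e^{-\al Y}(|\Phi|+|\Phi'|+|\Phi''|)$ for $\al\le1$. Hence $\|F\|\le C\al^{1/2}$, while $\|h\|\to\|\Phi'\|>0$ as $\al\to0$.
\end{proof}

\begin{proposition}\label{prop:pole}
Assume that $|U'|\le Ce^{-4\delta Y}$, and fix $k>0$. There is an integer $N\ge0$ such that, for all small $\al>0$, $I-BS$ is invertible on $L^2$ and $\|(I-BS)^{-1}\|\le C\al^{-N}$.
\end{proposition}

\begin{proof}
Let $\mathcal H=\{G:\ e^{2\delta Y}G\in L^2\}$. Let $\mathcal O$ be a connected complex neighbourhood of $[0,\infty)$ on which $\Re\al>-\delta$ and $\i k+\al^2\notin(-\infty,0]$. On $\mathcal O$, the root $\la$ is holomorphic, $\Re\la>0$ and $\la\ne\al$. The kernels $E'$, $E''$, $\al E$ and $\al E'$ are holomorphic in $\al\in\mathcal O$, including at $\al=0$.

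By \eqref{eq:formula}, $BS$ therefore extends to a family of integral operators $T(\al)$, $\al\in\mathcal O$. Their kernels are holomorphic in $\al$ and are bounded by $Ce^{-3\delta Y+\delta Z}$, locally uniformly in $\al$. So $T(\al)$ is a holomorphic family of Hilbert-Schmidt operators on $\mathcal H$.

For real $\al$, \eqref{est:B} and \eqref{est:Oseen} give $\|BSG\|\le Ck\al^{-2}\|G\|$. Hence $I-T(\al)$ is injective for large real $\al$. By the analytic Fredholm theorem, $(I-T(\al))^{-1}$ is meromorphic in $\mathcal O$. Let $N$ be the order of its pole at $0$, with $N=0$ if there is none.

For real $\al>0$, we have $|BSF|\le C(1+Y)e^{-4\delta Y}\|F\|$ by \eqref{est:Oseen}. Thus $BS:L^2\to\mathcal H$ is bounded uniformly in $\al$. For small $\al>0$ it follows that \eqref{eq:G} has the unique solution $G=F+(I-T(\al))^{-1}BSF$. This gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{th:res}}
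Let $k_0$ be the constant of Proposition \ref{prop:GM}. For fixed $k\ge k_0$, that proposition gives $\|h\|\le C\|F\|$ uniformly for small $\nu$. By Lemma \ref{lem:quasi}, such a $k$ is not resonant. So $\cR(U)$ is bounded, and (1) follows from Lemma \ref{lem:discrete}. Statement (2) is Proposition \ref{prop:concave}.

Take $U_\sigma$ and $Q=I\times I'$ from Proposition \ref{prop:example}. Since the winding number is not zero, $\cD(U_\sigma,k)$ vanishes somewhere in $Q$. A change of variable in \eqref{eq:Pr} shows that $\cR(U(\cdot/L))=L^{-2}\cR(U)$. This proves (3a).

For (3b), let $\al\ge0$ and $U=U_\sigma$. Let $\Phi_s$ and $\Phi_f$ be the solutions of the differential equation in \eqref{eq:OS} which equal $e^{-\al Y}$ and $e^{-\sqrt{\i k+\al^2}\,Y}$ for $Y\ge2$. The function
\[
\mathcal E(\al,\sigma,k)=\Phi_s(0)\Phi_f'(0)-\Phi_f(0)\Phi_s'(0)
\]
is continuous on $[0,1]\times Q$.

When $\al=0$, the equation says that $\Phi'''-\i k(U\Phi'-U'\Phi)$ is constant. For $\Phi_s$ and $\Phi_f$ this constant is zero, as one sees for $Y\ge2$. So $\Phi_s$, $\Phi_f$ and the function $a$ of \eqref{eq:sys} solve the same third order equation, which has no second derivative term. Their Wronskian is therefore constant. Comparing its values at $Y=0$ and $Y=2$, we obtain
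\[
\mathcal E(0,\sigma,k)=-\la e^{-\la}\cD(U_\sigma,k),\qquad\la=e^{\i\pi/4}\sqrt k .
\]
Hence, for small $\nu$, the map $(\sigma,k)\mapsto\mathcal E(k\sqrt\nu,\sigma,k)$ has winding number $\pm1$ along $\pa Q$, and it has a zero in $Q$. At this zero, a non-trivial combination of $\Phi_s$ and $\Phi_f$ is an exponentially decaying solution of \eqref{eq:OS}. Thus $1/k\notin\Sigma(U_\sigma,\nu)$, and we take $J=\{1/k:\ k\in I'\}$. \qed

\section{Nonlinear stability}

Let $\Theta=1+\theta$. For $n\ne0$, $k=|n|/\theta$ and a vector field $u\in H^1_0(\R_+)$, define
\begin{align*}
[u]_n={}&\Theta^{-1}\|u\|+k\|\min(1,\sqrt y)u\|\\
&+\Theta^{-\frac12}|n|^{\frac16}\|u_2\|_{L^\infty}+\Theta^{-\frac12}\nu^{\frac12}|n|^{\frac13}\|(\pa_yu,ku)\|\\
&+\Theta^{-\frac34}\nu^{\frac14}|n|^{\frac13}\|u/\sqrt{U^\nu}\|_{L^\infty}+\Theta^{-\frac14}\nu^{\frac14}|n|^{\frac16}k\|\sqrt{U^\nu}u\| .
\end{align*}
Let $X$ be the Banach space of real divergence free fields $w=\cQ w\in H^1_0(\Omega_\theta)$ for which
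\begin{equation}\label{def:X}
\|w\|_X=\Big(\sum_{n\ne0}[w_n]_n^2\Big)^{\frac12}<\infty .
\end{equation}

\subsection{Estimates for non-zero modes}
We begin with a weighted energy inequality.

\begin{lemma}\label{lem:weight}
Let $u\in H^2\cap H^1_0$ solve \eqref{eq:lin} with $k>0$ and $\nu\le1$. Let $m(y)=1-e^{-y}$. Then
\begin{align}
k^2\|\sqrt{U^\nu}u\|^2&\le C\nu^{-1}\|u\|^2+k\|f\|\|u\|,\label{est:w1}\\
k^2\|\sqrt{mU^\nu}u\|^2&\le C\|u_2\|_{L^\infty}^2+C\nu k\|(\pa_yu,ku)\|\|u\|+\|f\|\big(k\|mu\|+\|u\|\big).\label{est:w2}
\end{align}
\end{lemma}

\begin{proof}
Write $u=(\phi',-\i k\phi)$, and let $\omega$ be either $1$ or $m$. We test \eqref{eq:lin} with the divergence free field
\[
\big((\omega\phi)',-\i k\omega\phi\big)=\omega u+\omega'\phi\,\e,
\]
take the imaginary part, and multiply by $k$.

After one integration by parts, the first two terms of \eqref{eq:lin} contribute
\[
k^2\int\omega U^\nu|u|^2+\int\Big(\frac12\omega\,\pa_y^2U^\nu-\omega'\pa_yU^\nu-\frac12\omega''U^\nu\Big)|u_2|^2 .
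\]
The viscous term contributes
\[
\nu k\Im\int\Big(\omega'\,\pa_yu\cdot\bar u+\pa_yu_1\,(\omega''\bar\phi+\omega'\bar u_1)+k^2\omega'u_1\bar\phi\Big).
\]
The contribution of the force is at most $\|f\|(k\|\omega u\|+\|\omega'u_2\|)$.

For $\omega=1$ this gives \eqref{est:w1}, since $|\pa_y^2U^\nu|\le C\nu^{-1}$.

For $\omega=m$ we have $m\le y$, $|m'|\le1$ and $y|m''|\le1$. By Hardy's inequality, the viscous term is at most $C\nu k\|(\pa_yu,ku)\|\|u\|$. The coefficient of $|u_2|^2$ has $L^1$ norm at most
\[
\int_0^\infty\big(Y|U''|+|U'|\big)\,dY+\|U\|_{L^\infty}\le C .
\]
This gives \eqref{est:w2}.
\end{proof}

Define
\[
\mu(k)=k^{-\frac34}\ \text{ for }k\le1,\qquad \mu(k)=k^{-\frac12}\min\big(1,\nu^{-\frac34}k^{-1}\big)\ \text{ for }k\ge1 .
\]

\begin{proposition}\label{prop:linear}
Let $d>0$. There are $\nu_0\in(0,1/16]$ and $C$, depending only on $U$ and $d$, such that the following holds. If $\nu\le\nu_0$, $k=n/\theta>0$ and $\dist(k,\cR(U))\ge d$, then for each $f\in L^2$ the system \eqref{eq:lin} has a unique solution $u\in H^2\cap H^1_0$, and
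\begin{equation}\label{est:linear}
[u]_n\le C\|f\|,\qquad \|u\|_{L^\infty}\le C\nu^{-\frac14}\mu(k)\|f\| .
\end{equation}
If $|U'|\le Ce^{-4\delta Y}$ and $k\in\cR(U)$, the same holds for small $\nu$, with $C$ replaced by $C\nu^{-N/2}$ for some integer $N$.
\end{proposition}

\begin{proof}
Let $k_0\ge1$ be as in Proposition \ref{prop:GM}. We may assume that $\|f\|=1$.

\smallskip
\noindent\textbf{Case 1. $k\le k_0$.}
Proposition \ref{prop:low} gives the unique solvability. Together with \eqref{est:Oseen} and \eqref{eq:scale}, it gives
\[
k\|u\|+\nu^{\frac12}k^{\frac12}\|(\pa_yu,ku)\|+\nu^{\frac14}k^{\frac34}\|u\|_{L^\infty}\le C .
\]
By Lemma \ref{lem:basic},
\[
\|u_2\|_{L^\infty}\le Ck^{-\frac12},\qquad\|u/\sqrt{U^\nu}\|_{L^\infty}\le C\nu^{-\frac14}k^{-\frac34}.
\]
Since $k^{-1}\le\Theta/n$ and $1\le n\le k_0\Theta$, these bounds imply \eqref{est:linear}.

Resonant frequencies are smaller than $k_0$, as shown in section 3.4. For them we use Proposition \ref{prop:pole} in place of Proposition \ref{prop:low}. This proves the last assertion.

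\smallskip
\noindent\textbf{Case 2. $k\ge k_0$.}
The solvability and the second bound in \eqref{est:linear} are part of Proposition \ref{prop:GM}. That proposition, \eqref{eq:M1} and Lemma \ref{lem:basic} also give
\begin{equation}\label{est:high}
k^{\frac12}\|u\|+\nu^{\frac14}k\|u\|+\nu^{\frac12}k^{\frac13}\|(\pa_yu,ku)\|+\nu^{\frac14}k^{\frac13}\|u/\sqrt{U^\nu}\|_{L^\infty}\le C .
\end{equation}
Since $n\le\Theta k$, it remains to prove
\begin{equation}\label{est:three}
\|u_2\|_{L^\infty}\le Ck^{-\frac16},\qquad k\|\sqrt{U^\nu}u\|\le C\nu^{-\frac14}k^{-\frac16},\qquad k\|\sqrt m\,u\|\le C,
\end{equation}
where $m=1-e^{-y}$ is comparable to $\min(1,y)$.

Suppose first that $k\le\nu^{-1/2}$. The second bound in \eqref{est:three} follows at once from \eqref{eq:M2}. For the first, write $h=SF+SBh$ and note that $4\al^2\le k$. We apply Lemma \ref{lem:basic} and \eqref{est:Oseen} to $SF$, and \eqref{est:L1} and \eqref{est:B} to $SBh$. This gives $\|h_2\|_{L^\infty}\le C\al^{1/2}k^{-1}+C\al\|h\|$. By \eqref{eq:scale} and \eqref{eq:M2},
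\[
\|u_2\|_{L^\infty}\le Ck^{-\frac12}+C\nu^{\frac14}k\|u\|\le Ck^{-\frac16}.
\]

Suppose next that $k\ge\nu^{-1/2}$. By \eqref{eq:M3}, $\|u_2\|_{L^\infty}\le k^{1/2}\|u\|\le Ck^{-1/6}$. By \eqref{est:w1} and \eqref{eq:M3},
\[
k^2\|\sqrt{U^\nu}u\|^2\le C\nu^{-1}k^{-\frac43}+C\nu^{-\frac12}k^{-\frac13}\le C\nu^{-\frac12}k^{-\frac13}.
\]

Finally, we prove the third bound. Considering $y\le\sqrt\nu$ and $y\ge\sqrt\nu$ separately, we see that $m\le C(mU^\nu+\nu^{1/2})$. So \eqref{est:w2}, \eqref{est:high} and the first bound in \eqref{est:three} yield
\[
k^2\|\sqrt m\,u\|^2\le C+Ck\|\sqrt m\,u\| .
\]
This finishes the proof of \eqref{est:three}.
\end{proof}

\subsection{Estimates for the zero mode and the nonlinear terms}
For $v,w\in X$ define
\begin{gather*}
\cM(v,w)(y)=\nu^{-1}\int_0^y\cP(v_2w_1)\,dy',\\
\cN(w)=\cQ(w\cdot\nabla w)+\cM(w,w)\pa_xw+w_2\pa_y\cM(w,w)\e .
\end{gather*}

\begin{lemma}\label{lem:nonlinear}
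For $v,w\in X$ we have
\begin{equation}\label{est:M}
\|\cM(v,w)\|_{L^\infty}+\Theta^{\frac12}\|\pa_y\cM(v,w)\|\le2\nu^{-1}\Theta^2\|v\|_X\|w\|_X .
\end{equation}
Moreover, with $\rho=\Theta\nu^{-1/2}\max(\|v\|_X,\|w\|_X)$ and an absolute constant $C_1\ge1$,
\begin{equation}\label{est:N}
\|\cN(v)-\cN(w)\|\le C_1(\rho+\rho^2)\|v-w\|_X .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{est:M} follows from
\[
\|\cP(v_2w_1)\|_{L^1}\le\|v\|\|w\|,\qquad\|\cP(v_2w_1)\|\le\sum_{n\neq0}\|v_{n,2}\|_{L^\infty}\|w_{-n}\| .
\]
It implies that
\[
|\cM(v,w)|\le2\nu^{-1}\Theta^2\min(1,\sqrt y)\|v\|_X\|w\|_X .
\]
For $z\in X$ we have $\|\min(1,\sqrt y)\pa_xz\|\le\|z\|_X$ and $\sum_n\|z_{n,2}\|^2_{L^\infty}\le\Theta\|z\|_X^2$. Hence
\[
\|\cM(v,w)\pa_xz\|+\|z_2\pa_y\cM(v,w)\|\le C\nu^{-1}\Theta^2\|v\|_X\|w\|_X\|z\|_X .
\]

Next, the $L^2$ norm of the $n$-th mode of $v\cdot\nabla w$ is at most
\[
\sum_j\|v_{j,2}\|_{L^\infty}\|\pa_yw_{n-j}\|+\sum_j\Big\|\frac{v_j}{\sqrt{U^\nu}}\Big\|_{L^\infty}\frac{|n-j|}\theta\|\sqrt{U^\nu}w_{n-j}\| .
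\]
We apply Lemma \ref{lem:conv} to each sum. By the definition of $[\,\cdot\,]_n$, we obtain
\[
\|v\cdot\nabla w\|\le C\Theta\nu^{-\frac12}\|v\|_X\|w\|_X .
\]
Now \eqref{est:N} follows by multilinearity.
\end{proof}

Write $u^\nu=u_{0,1}\e+w$ with $w\in X$. The zero mode of \eqref{eq:pert} reads
\[
\nu\pa_y^2u_{0,1}=\pa_y\cP(w_1w_2),\qquad \pa_y\big(p_0+\cP(w_2^2)\big)=0 .
\]
Since $\pa_yu_{0,1}\in L^2$ and $u_{0,1}(0)=0$, the first equation means that $u_{0,1}=\cM(w,w)$. The second only determines $p_0$. Therefore \eqref{eq:pert} is equivalent to
\begin{equation}\label{eq:reduced}
u_{0,1}=\cM(w,w),\qquad U^\nu\pa_xw+w_2\pa_yU^\nu\e-\nu\Delta w+\nabla\cQ p=f^\nu-\cN(w).
\end{equation}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:all}}
By Proposition \ref{prop:linear}, the linear part of \eqref{eq:reduced} has an inverse $\mathcal S$, so $\theta\in\Sigma(U,\nu)$. It satisfies
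\[
\|\mathcal Sf\|_X\le K\|f\|,\qquad \sum_{n\ne0}\|(\mathcal Sf)_n\|_{L^\infty}\le K\nu^{-\frac14}\Big(\sum_{n\ne0}\mu(|n|/\theta)^2\Big)^{\frac12}\|f\|
\]
with some $K\ge1$. In Theorem \ref{th:main}, $K$ depends only on $U$ and $d$. In Theorem \ref{th:all} we can take $K=C\nu^{-N/2}$. Indeed, only finitely many of the frequencies $n/\theta$ are resonant, and the others stay at a positive distance from $\cR(U)$.

Summing separately over $|n|\le\theta$, over $\theta<|n|\le\theta\nu^{-3/4}$ and over the remaining $n$, we find
\begin{equation}\label{est:mu}
\sum_{n\ne0}\mu(|n|/\theta)^2\le C\big(\theta^{\frac32}+\theta|\log\nu|\big).
\end{equation}

Let $R=\nu^{1/2}/(4C_1K\Theta)$, and consider the map
\[
\Psi[w]=\mathcal S\big(f^\nu-\cN(w)\big)\qquad\text{on the ball }\|w\|_X\le R .
\]
By \eqref{est:N}, $\cN$ has Lipschitz constant at most $1/(2K)$ on this ball. Assume that $K\|f^\nu\|\le R/2$, that is,
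\[
\Theta\|f^\nu\|\le\frac{\nu^{\frac12}}{8C_1K^2}.
\]
This is the smallness condition of both theorems. Then $\Psi$ is a contraction of the ball into itself. So \eqref{eq:reduced} has exactly one solution in the ball, and
\[
\|w\|_X\le2K\|f^\nu\|,\qquad \|f^\nu-\cN(w)\|\le2\|f^\nu\| .
\]
The first bound controls $\|w\|$ and $\nu^{1/2}\|\nabla w\|$ by $C\Theta K\|f^\nu\|$. The second bound and \eqref{est:mu} control $\sum_n\|w_n\|_{L^\infty}$. This proves \eqref{est:main1}, and \eqref{est:main2} follows from \eqref{est:M}. \qed

\subsection{Proof of Theorem \ref{th:sharp}}
In both parts we choose $w\in X$, set $u^\nu=\cM(w,w)\e+w$, and define $f^\nu$ by \eqref{eq:reduced} with $\cQ p=0$. Then $f^\nu=\cQ f^\nu$, and $u^\nu$ solves \eqref{eq:pert}.

\smallskip
(1) Fix a real $\chi\in C_c^\infty((1,2))$ with $\int\chi^2=2$, and let $s$ be the sign of $A$. Put
\[
\psi=\theta\chi\Big(\frac y\theta\Big)\cos\frac{x-sy}\theta,\qquad w=\epsilon(\pa_y\psi,-\pa_x\psi),\qquad \epsilon=\Big(\frac{|A|\nu}\theta\Big)^{\frac12}.
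\]
Then $\cP(w_1w_2)=\frac12s\epsilon^2\chi^2(y/\theta)$. Hence
\[
\cM(w,w)=\frac A2\int_0^{y/\theta}\chi^2,
\]
and $u^\nu=A\e$ for $y\ge2\theta$.

The fields $w$ and $f^\nu$ are supported in $\theta\le y\le2\theta$. In this strip, $U^\nu\ge C^{-1}$, $|\pa_yU^\nu|\le C/\theta$ and $|\nabla^jw|\le C\epsilon\theta^{-j}$ for $j\le2$. Therefore
\[
\|f^\nu\|\le C\epsilon\theta^{-\frac12}\Big(1+|A|+\frac\nu\theta+\epsilon\Big)\le C|A|^{\frac12}(1+|A|)\frac{\nu^{\frac12}}\Theta,
\qquad \|w\|_X\le C|A|^{\frac12}\frac{\nu^{\frac12}}\Theta .
\]
The second bound places $u^\nu$ in the uniqueness class of Theorem \ref{th:main} when $|A|$ is small.

\smallskip
(2) Since $\cR(U)$ is finite, there is $n\geq1$ with $k=n/\theta\in\cR(U)$. Take $h$ and $F$ from Lemma \ref{lem:quasi}, undo the scaling \eqref{eq:scale}, multiply by $e^{\i kx}$, and take real parts. We obtain $z\in X\setminus\{0\}$ which solves the linearized problem, with zero pressure and with a force $\tilde f$ such that $\|\tilde f\|\le C\nu^{1/4}\|z\|$.

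For $w=\epsilon z$ we have $f^\nu=\epsilon\tilde f+\cN(\epsilon z)$. By \eqref{est:N}, $\|\cN(\epsilon z)\|=O(\epsilon^2)$ for fixed $\nu$. Hence $\|f^\nu\|\le2C\nu^{1/4}\|w\|$ for all small $\epsilon$. \qed

\appendix

\section{Some basic inequalities}

\begin{lemma}\label{lem:basic}
Let $k>0$, and let $u\in H^1_0(\R_+)$ satisfy $\i ku_1+\pa_yu_2=0$. Then
\[
\|u_2\|_{L^\infty}\le k^{\frac12}\|u\|,\qquad \|u/\sqrt{U^\nu}\|_{L^\infty}\le C\big(\nu^{\frac14}\|\pa_yu\|+\|u\|_{L^\infty}\big).
\]
\end{lemma}

\begin{proof}
We have $|u_2(y)|^2\le2k\int|u_1||u_2|\le k\|u\|^2$. For the second inequality, we use $|u|\le\sqrt y\,\|\pa_yu\|$ and $U^\nu\ge C^{-1}y/\sqrt\nu$ when $y\le\sqrt\nu$. When $y\ge\sqrt\nu$, we use $U^\nu\ge C^{-1}$.
\end{proof}

\begin{lemma}\label{lem:conv}
For sequences $a,b$ on $\mathbb Z$ with $a_0=b_0=0$, we have
\[
\|a*b\|_{\ell^2}\le C\big\||n|^{\frac16}a\big\|_{\ell^2}\big\||n|^{\frac13}b\big\|_{\ell^2}.
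\]
\end{lemma}

\begin{proof}
Consider the functions on the circle with Fourier coefficients $a$ and $b$. The result follows from Parseval's identity, H\"older's inequality, and the embeddings $H^{1/6}\subset L^3$ and $H^{1/3}\subset L^6$.
\end{proof}

\section{The linearized system at high frequency}

The following result is Theorem 4.1 of \cite{GM}, together with the remark that follows it (in the numbering of the arXiv version). There, the last two frequency ranges are separated at $k=\delta_*\nu^{-3/4}$. We merge them, which only changes the constant.

\begin{proposition}[G\'erard-Varet and Maekawa]\label{prop:GM}
Assume \eqref{ass:U}. There are $k_0\ge1$, $\nu_*>0$ and $C$ such that, for $k\ge k_0$, $0<\nu\le\nu_*$ and $f\in L^2(\R_+)$, the system \eqref{eq:lin} has a unique solution $u\in H^2\cap H^1_0$. It satisfies
\begin{gather*}
\|u\|\le CM\|f\|,\qquad \|(\pa_yu,ku)\|\le C\nu^{-\frac12}k^{-\frac13}\|f\|,\\
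\|u\|_{L^\infty}\le C\nu^{-\frac14}k^{-\frac12}\min\big(1,\nu^{-\frac34}k^{-1}\big)\|f\|,
\end{gather*}
where
\[
M=\begin{cases}
k^{-\frac12},&k\le\nu^{-\frac38},\\
\nu^{-\frac12}k^{-\frac{11}6},&\nu^{-\frac38}\le k\le\nu^{-\frac37},\\
\min\big(k^{-\frac23},\nu^{-1}k^{-2}\big),&k\ge\nu^{-\frac37}.
\end{cases}
\]
\end{proposition}

Comparing exponents in each of the three ranges, we obtain, for $\nu\le1\le k$,
\begin{align}
M&\le\min\big(k^{-\frac12},\nu^{-\frac14}k^{-1}\big),\label{eq:M1}\\
M&\le\nu^{-\frac14}k^{-\frac76}&&\text{if }k\le\nu^{-\frac12},\label{eq:M2}\\
M&\le\min\big(k^{-\frac23},\nu^{-\frac12}k^{-\frac43}\big)&&\text{if }k\ge\nu^{-\frac12}.\label{eq:M3}
\end{align}

\end{document}
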